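\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\res}{{\downarrow_{\cA_n}}}

\title{The Duals of the Modular Irreducible Modules\\ of the Alternating Groups and Their Double Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every odd characteristic, we give closed formulas for the dual, the Frobenius--Schur indicator and the field of definition of each irreducible module of the alternating groups, and of the double covers of the alternating and symmetric groups.
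\end{abstract}

\section{Introduction and statement of the results}

Let $k$ be an algebraically closed field of characteristic $p>0$, and write $\cS_n$ and $\cA_n$ for the symmetric and alternating groups on $n\geq2$ symbols. The irreducible $k\cS_n$-modules are G.~James's modules $D^\lambda$, one for each $p$-regular partition $\lambda$ of $n$~\cite{James}. They are self-dual and can be realized over $\F_p$. If $D^\lambda\res$ is irreducible, it inherits both properties. Otherwise it is the sum of two non-isomorphic irreducible modules, which duality either fixes or interchanges.

For $p=2$, J.~Murray \cite{Murray} decided which alternative holds. He left the same question open for odd $p$ \cite[Section~5]{Murray}. We answer it here, and we also solve the corresponding problem for the double covers. Except in Section~\ref{S:two}, we assume that $p$ is odd.

The \emph{rim} of the Young diagram $[\lambda]$ consists of its nodes $(i,j)$ with $(i+1,j+1)\notin[\lambda]$, read from top right to bottom left. The \emph{$p$-rim} is a union of segments of the rim. The first segment begins at the end of row~$1$, and each later one begins at the end of the row below that in which its predecessor stopped. A segment has $p$ nodes, unless the rim runs out first. Deleting the $p$-rim leaves a partition $I\lambda$. Let $a_i$ be the size of the $p$-rim of $I^{i-1}\lambda$, and $r_i$ the number of parts of $I^{i-1}\lambda$, for all $i\geq1$ such that this partition is non-empty. These numbers form the \emph{Mullineux symbol} of $\lambda$. The following consequence of the Ford--Kleshchev theorem \cite{FK} is due to B.~Ford~\cite{Ford}:

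\begin{Proposition}\label{P:Ford}
Let $\lambda$ be a $p$-regular partition of $n$. Then $D^\lambda\res$ is reducible if and only if $a_i=2r_i$ whenever $p\mid a_i$, and $a_i=2r_i-1$ whenever $p\nmid a_i$.
\end{Proposition}

The \emph{indicator} of an irreducible module is $1$ or $-1$ if the module has a non-zero invariant symmetric or alternating bilinear form, respectively, and is $0$ if the module is not self-dual. Its \emph{field of definition} is the smallest subfield of $k$ over which it can be realized.

\begin{Theorem}\label{T:main}
Let $\lambda$ be a $p$-regular partition of $n$ such that $D^\lambda\res$ is reducible, and let $d$ be the number of indices $i$ for which $a_i$ is odd.
\begin{itemize}\itemsep=0pt
\item[$(i)$] If $n\equiv d\pmod4$, both irreducible summands of $D^\lambda\res$ are self-dual, with indicator~$1$. Otherwise each is the dual of the other.
\item[$(ii)$] Both summands have field of definition $\F_p(\sqrt\Delta)$, where $\Delta=(-1)^{(n-d)/2}\prod_{a_i\ \mathrm{odd}}a_i$.
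\end{itemize}
\end{Theorem}

For example, take $p=3$ and $n=13$. The partition $(7,3,3)$ has $(a_i)=(6,6,1)$, so its two summands are self-dual. The partition $(7,3,2,1)$ has $(a_i)=(7,5,1)$, so its summands form a dual pair. Both partitions have $3$-core $(1)$. Thus self-duality is not determined by the block.

Next let $n\geq4$. Write $\tS_n^+$ and $\tS_n^-$ for the double covers of $\cS_n$ in which transpositions lift to elements of order $2$ and $4$, respectively, and $\tA_n$ for the double cover of $\cA_n$. A \emph{spin} module is one on which the central involution acts as $-1$. J.~Brundan and A.~Kleshchev \cite{BK} labelled the irreducible spin modules by the restricted $p$-strict partitions of $n$. For each of the three groups, a partition labels either one module or two; see Section~\ref{SS:spin}. For $j\in\mathbb Z$ set
\[
\nu(j)=\begin{cases}
1,&\text{if $j\equiv0,1,7\pmod8$},\\
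0,&\text{if $j\equiv2,6\pmod8$},\\
-1,&\text{if $j\equiv3,4,5\pmod8$}.
\end{cases}
\]

\begin{Theorem}\label{T:spin}
Let $\lambda$ be a restricted $p$-strict partition of $n$ which has exactly $h$ parts prime to~$p$. Set $m=n-h$ and $\Delta=(-1)^{m(m+1)/2}\prod_{p\nmid\lambda_i}\lambda_i$. Then the irreducible spin modules labelled by $\lambda$ have the following indicators and fields of definition:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{group}&\text{indicator}&\text{field, $m$ even}&\text{field, $m$ odd}\\ \hline
\tA_n&\nu(m)&\F_p(\sqrt\Delta)&\F_p\\
\tS_n^+&\nu(m-1)&\F_p&\F_p(\sqrt{-2\Delta})\\
\tS_n^-&\nu(m+1)&\F_p&\F_p(\sqrt{2\Delta})
\end{array}
\]
When the indicator is $0$, the partition labels two modules, and each is the dual of the other.
\end{Theorem}

For example, let $p=3$. The modules of $\tA_7$ labelled by $(3,3,1)$ form a dual pair, while those labelled by $(4,2,1)$ are symplectic. In both cases the field of definition is $\F_9$.

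In characteristic $2$ the central involution acts trivially on irreducible modules. So our results and Murray's together give the duals of all irreducible modules of $\cA_n$, $\tA_n$ and $\tS_n^\pm$ in every prime characteristic.

For $p>n$ the two theorems follow from the classical theory of ordinary characters; see \cite[Section~2.5]{JK} and \cite{Turull}. It is known that a self-dual irreducible $k\cA_n$-module has indicator $1$; see \cite[Lemma~10.3]{GLX}. The action of the Frobenius automorphism on the Brauer characters of these groups has been studied in connection with Navarro's refinement of the weight conjecture \cite{DH,DHZ}. We therefore regard the duals and the spin indicators as the main new results. We include the fields because the same arguments yield them.

We shall use the standard fact that an irreducible module of a finite group can be realized over $\F_{p^j}$ precisely when it is isomorphic to its $j$-th Frobenius twist. The proof of Theorem~\ref{T:main} begins with a familiar piece of Clifford theory.

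\begin{Lemma}\label{L:assoc}
Let $G$ be a finite group, and let $\sgn\colon G\to\{\pm1\}$ be a surjective homomorphism with kernel $G_0$. Let $D$ be an absolutely irreducible $\F_pG$-module with a non-degenerate invariant symmetric bilinear form, and denote adjoints by $*$. Suppose that $\theta\in\operatorname{GL}(D)$ satisfies
\begin{equation}\label{E:assoc}
\theta g=\sgn(g)\,g\theta\qquad\text{for all $g\in G$}.
\end{equation}
Then $\theta^*=\eta\theta$ and $\theta^2=\delta$, where $\eta=\pm1$ and $\delta\in\F_p^\times$. The two irreducible $kG_0$-summands of $k\otimes D$ have indicator $1$ if $\eta=1$, and form a dual pair if $\eta=-1$. Their field of definition is $\F_p(\sqrt\delta)$.
\end{Lemma}

\begin{proof}
The operator $\theta^*$ also satisfies \eqref{E:assoc}, and $\theta^2$ commutes with $G$. So Schur's lemma gives $\eta$ and $\delta$. By Clifford theory, the two summands are non-isomorphic and are the $\pm\sqrt\delta$-eigenspaces of $\theta$. If $\eta=1$ these spaces are perpendicular, so the form is non-degenerate on each. If $\eta=-1$ both are totally isotropic, so the form pairs them perfectly. Finally, the Frobenius map on $k\otimes D$ preserves each eigenspace if $\sqrt\delta\in\F_p$, and otherwise interchanges them.
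\end{proof}

We call $\theta$ an \emph{associator}. It is unique up to a scalar. We will compute $\eta$ and $\delta$ by tracking the associator as a $p$-rim is removed.

\section{Known results on the symmetric groups and their double covers}

\subsection{Specht modules and the Mullineux map}

We follow \cite{James}. The permutation module $M^\lambda$ has an invariant symmetric form $\langle\,,\,\rangle$ for which the tabloids $\{u\}$ are orthonormal. If $\kappa_u$ is the signed sum over the column group of a tableau~$u$, then $e_u=\kappa_u\{u\}$ generates the Specht module $S^\lambda$. Moreover $\kappa_uv=\langle v,e_u\rangle e_u$ for all $v\in M^\lambda$. Over $\mathbb Z$, the standard basis theorem shows that $S^\lambda$ is a pure sublattice of $M^\lambda$. Over $\F_p$, and for $p$-regular $\lambda$, the radical of the form on $S^\lambda$ is the unique maximal submodule. The quotient $D^\lambda$ is absolutely irreducible. See \cite[Sections~4, 8 and~11]{James}.

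Define $\lambda^M$ by $D^\lambda\otimes\sgn\cong D^{\lambda^M}$, and write $\lambda^-$ for $\lambda$ with its first column deleted. Suppose that $\lambda$ is non-empty and $p$-regular, with $r$ parts and with $p$-rim of size $a$. Set $\varepsilon=0$ if $p\mid a$, and $\varepsilon=1$ otherwise. Then $I\lambda$ is $p$-regular and has at most $r-\varepsilon$ parts. Let $J\lambda$ be obtained from $I\lambda$ by adjoining a first column of length $r-\varepsilon$.

\begin{Proposition}\label{P:Mull}
With this notation:
\begin{itemize}\itemsep=0pt
\item[$(i)$] $\lambda^M$ has $a-r+\varepsilon$ parts, its $p$-rim has size $a$, and $I(\lambda^M)=(I\lambda)^M$;
\item[$(ii)$] $J\lambda$ is $p$-regular, and $(J\lambda)^M=(\lambda^M)^-$.
\end{itemize}
\end{Proposition}

Part (i) is Mullineux's conjecture, proved in \cite{FK}. Part (ii) is M.~Xu's reformulation of it \cite{Xu}; see also \cite{BOX,BKu}.

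\subsection{Simple superalgebras}\label{SS:simple}

Let $A=A_0\oplus A_1$ be a finite-dimensional simple superalgebra over $k$, and write $|x|$ for the degree of a homogeneous element $x$. There are two possibilities \cite[Chapter~12]{Kbook}. In each there is a distinguished element $\zeta=\zeta_A$, with $\zeta^2=1$, which is unique up to sign.
\begin{itemize}\itemsep=0pt
\item \emph{Type $\mathtt M$.} Here $A=\operatorname{End}(U_0\oplus U_1)$, and $\zeta$ acts as $(-1)^j$ on $U_j$. So $\zeta$ is even and $\zeta x=(-1)^{|x|}x\zeta$.
\item \emph{Type $\mathtt Q$.} Here $A=A_0\oplus A_0\zeta$, where $A_0$ is a full matrix algebra and $\zeta$ is odd and commutes with $A$.
\end{itemize}
The type of an irreducible supermodule is that of the simple quotient which acts faithfully on it. Tensor products of superalgebras are taken in the graded sense. We write $\cC_n$ for the Clifford superalgebra on odd anticommuting generators $c_1,\dots,c_n$ with $c_i^2=1$. It is simple of dimension $2^n$, and $\cC_{n+1}=\cC_n\otimes\cC_1$.

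\subsection{The irreducible spin modules}\label{SS:spin}

Let $\cT_n$ be the superalgebra with odd generators $t_1,\dots,t_{n-1}$ and relations
\[
t_i^2=1,\qquad t_it_{i+1}t_i=t_{i+1}t_it_{i+1},\qquad t_it_j=-t_jt_i\quad(|i-j|>1).
\]
We realize $\tS_n^+$ as the group generated by $-1$ and the $t_i$, and $\tS_n^-$ as the group generated by $-1$ and the $\sqrt{-1}\,t_i$. The even elements of either group form $\tA_n$. So the spin modules of $\tS_n^\pm$ are the $\cT_n$-modules, and those of $\tA_n$ are the $(\cT_n)_0$-modules.

A partition $\lambda$ is \emph{$p$-strict} if its repeated parts are divisible by $p$. It is \emph{restricted} if also $\lambda_i-\lambda_{i+1}\leq p$ for all $i$, with strict inequality when $p\mid\lambda_i$.

We recall the construction of \cite{BK}. Let $V$ have even basis vectors $v_1,\dots,v_n$ and odd basis vectors $\bar v_1,\dots,\bar v_n$. For a homogeneous $f\in\operatorname{End}(V)$, let $f^{(j)}$ denote its action on the $j$-th factor of $V^{\otimes n}$, with the usual sign rule. Define $\gamma v_i=\bar v_i$ and $\gamma\bar v_i=-v_i$. The \emph{Schur superalgebra} $\cQ$ is the supercentralizer in $\operatorname{End}(V^{\otimes n})$ of the $\gamma^{(j)}$ and the signed place permutations.

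We need three kinds of elements of $\cQ$. For a composition $\mu=(\mu_1,\dots,\mu_n)$ of $n$, the weight idempotent $\xi_\mu$ projects onto the span of the basis tensors in which each subscript $i$ occurs $\mu_i$ times. The element $s_i$ interchanges the subscripts $i$ and $i+1$ in all factors. Finally $H_i=\sum_jf_i^{(j)}$, where $f_i$ interchanges $v_i$ and $\bar v_i$ and kills the other basis vectors. The $H_i$ are odd, they anticommute with each other, they commute with $\xi_\mu$, and
\begin{equation}\label{E:H}
H_i^2\xi_\mu=\mu_i\xi_\mu.
\end{equation}

Let $\omega=(1^n)$. By \cite[Theorem~6.2]{BK}, $\xi_\omega\cQ\xi_\omega$ is the Sergeev superalgebra $\cC_n\rtimes\cS_n$, with generators $c_i=H_i\xi_\omega$ and $s_i\xi_\omega$. It factorizes as follows \cite[Section~13.2]{Kbook}:
\begin{equation}\label{E:Sergeev}
\xi_\omega\cQ\xi_\omega=\cT_n\otimes\cC_n,\qquad\text{where}\quad t_i=\frac{(c_i-c_{i+1})s_i}{\sqrt{-2}}.
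\end{equation}
The next result is from \cite{BK}; there is a summary of this theory in the introduction of~\cite{KS}.

\begin{Proposition}\label{P:BK}
Up to isomorphism and change of parity, the irreducible $\cQ$-supermodules are classified by their highest weights, which are the $p$-strict partitions of $n$. Let $L(\lambda)$ have highest weight $\lambda$, and suppose that $h$ parts of $\lambda$ are prime to $p$. Then
\begin{itemize}\itemsep=0pt
\item[$(i)$] $\dim\xi_\lambda L(\lambda)=2^{\lceil h/2\rceil}$, and $L(\lambda)$ has type $\mathtt M$ if and only if $h$ is even;
\item[$(ii)$] $\xi_\omega L(\lambda)\neq0$ if and only if $\lambda$ is restricted.
\end{itemize}
\end{Proposition}

For restricted $\lambda$, the quotient of $\cT_n\otimes\cC_n$ which acts faithfully on $\xi_\omega L(\lambda)$ is $A^\lambda\otimes\cC_n$, for a simple graded quotient $A^\lambda$ of $\cT_n$. Each simple graded quotient arises once in this way. The spin modules \emph{labelled by $\lambda$} are the irreducible modules of the algebra $A^\lambda$, for $\tS_n^\pm$, and those of $A^\lambda_0$, for $\tA_n$. If $n-h$ is even, then $A^\lambda$ has type $\mathtt M$, and $\lambda$ labels one module of $\tS_n^\pm$ and two of $\tA_n$. If $n-h$ is odd, the type is $\mathtt Q$ and these numbers are reversed. This labelling agrees with the one defined by the crystal graph \cite[Theorem~B]{KS}.

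\section{Removing a $p$-rim}

In this section $D^\lambda$ is taken over $\F_p$, and we allow $n\geq0$. For $X\subseteq\{1,\dots,n\}$, let $X^c$ be its complement, let $\cS_X$ be the symmetric group on $X$, and set
\[
x_X=\sum_{g\in\cS_X}g,\qquad y_X=\sum_{g\in\cS_X}\sgn(g)g.
\]
The following lemma is a form of James's column removal principle \cite{JamesIII}. We give a proof of the version that we need.

\begin{Lemma}\label{L:column}
Let $\lambda$ be a $p$-regular partition with $r$ parts. If $|X|>r$ then $y_XD^\lambda=0$. If $|X|=r$ then $y_XD^\lambda\cong D^{\lambda^-}$ as $\cS_{X^c}$-modules.
\end{Lemma}

\begin{proof}
A tabloid with two elements of $X$ in the same row is killed by $y_X$. This proves the first assertion.

Let $|X|=r$, and work first over $\mathbb Z$. Construct $M^{\lambda^-}$ on the symbols in $X^c$. For a $\lambda^-$-tableau~$u$, form $u^+$ by adjoining $X$, in increasing order, as a first column. Then $\iota\{u\}=y_X\{u^+\}$ defines an injective $\cS_{X^c}$-homomorphism $\iota\colon M^{\lambda^-}\to M^\lambda$. Let $\pi$ be its adjoint. Evaluating on tabloids gives $y_X=\iota\pi$. Hence
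\begin{equation}\label{E:pi}
\langle y_Xv,v'\rangle=\langle\pi v,\pi v'\rangle\qquad\text{for all $v,v'\in M^\lambda$}.
\end{equation}
Only one vertical strip of size $r$ can be removed from $[\lambda]$. So over $\mathbb Q$, Pieri's rule gives $\pi S^\lambda\cong y_XS^\lambda\cong S^{\lambda^-}$. As $S^{\lambda^-}$ has multiplicity one in $M^{\lambda^-}$, we get $\pi S^\lambda=S^{\lambda^-}$ over $\mathbb Q$. By purity, $\pi S^\lambda\subseteq S^{\lambda^-}$ over $\mathbb Z$, and hence over $\F_p$.

Now work over $\F_p$. Let $u$ be a $\lambda$-tableau with first column $X$. The generator $e_u$ is not in the radical of $S^\lambda$. So the formula $\kappa_uv=\langle v,e_u\rangle e_u$ shows that $\kappa_uD^\lambda\neq0$. As $y_X$ is a factor of~$\kappa_u$, also $y_XD^\lambda\neq0$. By \eqref{E:pi}, $\pi S^\lambda$ is not contained in the radical of $S^{\lambda^-}$, and therefore $\pi S^\lambda=S^{\lambda^-}$. Using \eqref{E:pi} again, the surjections $S^\lambda\to y_XD^\lambda$ and $S^\lambda\to D^{\lambda^-}$ induced by $y_X$ and $\pi$ have the same kernel.
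\end{proof}

If $\lambda=\lambda^M$, then $D^\lambda$ has an associator $\theta$. Define $\eta(\lambda)$ by $\theta^*=\eta(\lambda)\theta$, and let $\delta(\lambda)$ be the class of $\theta^2$ in $\F_p^\times/(\F_p^\times)^2$. Neither depends on the choice of $\theta$. For $n\leq1$ an associator is a non-zero scalar, and $\eta(\lambda)=\delta(\lambda)=1$.

\begin{Lemma}\label{L:rim}
Let $\lambda=\lambda^M$ be non-empty, with $p$-rim of size $a$. Set $\varepsilon=0$ if $p\mid a$, and $\varepsilon=1$ otherwise. Then $I\lambda=(I\lambda)^M$ and
\[
\eta(\lambda)=(-1)^{\lfloor a/2\rfloor}\eta(I\lambda),\qquad
\delta(\lambda)=(-1)^{\lfloor a/2\rfloor}a^\varepsilon\,\delta(I\lambda).
\]
\end{Lemma}

\begin{proof}
Let $\lambda$ have $r$ parts, and let $\theta$ be an associator of $D=D^\lambda$. Proposition~\ref{P:Mull}(i) gives $I\lambda=(I\lambda)^M$ and $a=2r-\varepsilon$. Choose subsets $X$ and $Y$ of $\{1,\dots,n\}$, each of size $r$, with $|X\cap Y|=\varepsilon$. Put $X'=X\setminus Y$, $Y'=Y\setminus X$ and $K=\cS_{(X\cup Y)^c}\cong\cS_{n-a}$. Let $t$ be a product of $r-\varepsilon$ disjoint transpositions which interchanges $X'$ and $Y'$. Then $t$ commutes with $K$, and
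\[
\sgn(t)=(-1)^{\lfloor a/2\rfloor}.
\]

For every subset $Z$ we have $\theta y_Z=x_Z\theta$ and $\theta x_Z=y_Z\theta$. So Lemma~\ref{L:column} gives
\begin{equation}\label{E:vanish}
x_ZD=0\qquad\text{if $|Z|>r$}.
\end{equation}
The same lemma and Proposition~\ref{P:Mull}(ii) give $x_XD\cong D^{\lambda^-}\otimes\sgn\cong D^{J\lambda}$ as $\cS_{X^c}$-modules. Now $J\lambda$ has $|Y'|$ parts and $(J\lambda)^-=I\lambda$. So a further application of Lemma~\ref{L:column} yields
\begin{equation}\label{E:W}
W:=y_{Y'}x_XD\cong D^{I\lambda}\qquad\text{as $K$-modules}.
\end{equation}

If $\varepsilon=0$, set $P=N=1$. If $X\cap Y=\{b\}$, set
\[
P=1+\sum_{i\in X'}(i\,b),\qquad N=1-\sum_{j\in Y'}(j\,b).
\]
In both cases $P$ and $N$ commute with $K$, and
\[
x_X=Px_{X'},\qquad y_Y=Ny_{Y'}=y_{Y'}N,\qquad t\theta P=Nt\theta.
\]
We claim that
\begin{equation}\label{E:PN}
PNw=a^\varepsilon w\qquad\text{for all $w\in W$}.
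\end{equation}
We may assume that $\varepsilon=1$. As $w\in x_XD$, it is fixed by $\cS_X$, and so $Pw=rw$. Let $j\in Y'$. Then $\big(1+\sum_{i\in X}(i\,j)\big)x_X=x_{X\cup\{j\}}$ kills $D$, by \eqref{E:vanish}. Since $(i\,b)(j\,b)=(i\,j)(i\,b)$ for $i\in X'$, we obtain
\[
P\,(j\,b)\,w=\sum_{i\in X}(i\,j)\,w=-w.
\]
Thus $PNw=rw+(r-1)w=aw$, as claimed. Note that the integer $a^\varepsilon$ is prime to $p$.

To compute $\delta$, observe that
\[
Pt\theta W=Px_{X'}y_YD=x_Xy_{Y'}ND\subseteq W.
\]
Also $(Pt\theta)^2=PN(t\theta)^2$, which acts on $W$ as the non-zero scalar $a^\varepsilon\sgn(t)\theta^2$. So $Pt\theta$ restricts to an associator of the $K$-module $W$. By \eqref{E:W}, this proves the formula for $\delta$.

To compute $\eta$, consider the operator $z=t\,y_Yx_X\theta$ on $D$. Its image is $tNW$, which is isomorphic to $D^{I\lambda}$, because $N$ is injective on $W$ by \eqref{E:PN}. As $zg=\sgn(g)gz$ for $g\in K$, it follows that
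\[
D/\ker z\cong D^{I\lambda}\otimes\sgn\cong D^{I\lambda}.
\]
The operators $t$, $x_X$ and $y_Y$ are self-adjoint. Hence
\[
z^*=\eta(\lambda)\,\theta x_Xy_Yt=\eta(\lambda)\sgn(t)\,y_Xx_Yt\theta=\eta(\lambda)\sgn(t)\,z.
\]
So $\beta(v,v')=\langle zv,v'\rangle$ defines a non-degenerate form on $D/\ker z$, with
\[
\beta(v',v)=\eta(\lambda)\sgn(t)\beta(v,v'),\qquad\beta(gv,gv')=\sgn(g)\beta(v,v')\quad(g\in K).
\]
Transport $\beta$ to $D^{I\lambda}$. The second equation says that $\beta(v,v')=\langle\theta'v,v'\rangle$ for an associator $\theta'$ of $D^{I\lambda}$. The first then says that $\eta(I\lambda)=\eta(\lambda)\sgn(t)$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

As $D^\lambda\res$ is reducible, $\lambda=\lambda^M$. By Proposition~\ref{P:Ford}, $a_i$ is odd if and only if it is prime to $p$. Since $\sum a_i=n$, we have $\sum\lfloor a_i/2\rfloor=(n-d)/2$. Apply Lemma~\ref{L:rim} to $\lambda,I\lambda,I^2\lambda,\dots$ until the empty partition is reached. This gives
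\[
\eta(\lambda)=(-1)^{(n-d)/2},\qquad\delta(\lambda)=(-1)^{(n-d)/2}\prod_{a_i\ \mathrm{odd}}a_i.
\]
Both parts of the theorem now follow from Lemma~\ref{L:assoc}.\qed

\section{Wall's invariant}

For the spin modules we use the eightfold classification of graded algebras with involution, which goes back to C.T.C.~Wall \cite{Wall}. We prove the properties that we need, in order to fix the signs.

Let $A$ be a finite-dimensional simple superalgebra over $k$. By an \emph{involution} we mean a degree-preserving linear map $*$ with $x^{**}=x$ and $(xy)^*=y^*x^*$. No sign rule is used here. Then $x^\dagger=(-1)^{|x|}x^*$ defines a second involution. Duals and indicators of ungraded modules are defined relative to an involution, a form being invariant if $(xu,v)=(u,x^*v)$.

The uniqueness of $\zeta$ gives $\zeta^*=\sigma\zeta$, with $\sigma=\pm1$. Consider the matrix algebra $A$ in type $\mathtt M$, or $A_0$ in type $\mathtt Q$. On it, $*$ is the adjoint map of a symmetric or an alternating form, and we put $\rho=1$ or $\rho=-1$ accordingly. Define $w(A)\in\mathbb Z/8\mathbb Z$ by the table
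\[
\begin{array}{c|cccccccc}
w(A)&0&1&2&3&4&5&6&7\\ \hline
\text{type}&\mathtt M&\mathtt Q&\mathtt M&\mathtt Q&\mathtt M&\mathtt Q&\mathtt M&\mathtt Q\\
\sigma&+&+&-&-&+&+&-&-\\
\rho&+&+&+&-&-&-&-&+
\end{array}
\]

\begin{Lemma}\label{L:Wall}
Let $A$ be as above and set $w=w(A)$.
\begin{itemize}\itemsep=0pt
\item[$(i)$] The irreducible modules of $(A,*)$, $(A_0,*)$ and $(A,\dagger)$ have indicators $\nu(w-1)$, $\nu(w)$ and $\nu(w+1)$, respectively.
\item[$(ii)$] If $e=e^*$ is a non-zero even idempotent, then $eAe$ is simple, $\zeta_{eAe}=\pm\zeta e$ and $w(eAe)=w$.
\item[$(iii)$] Extend $*$ to $B=A\otimes\cC_j$ by $c_i^*=c_i$. Then $\zeta_B$ is a scalar multiple of $\zeta c_1\cdots c_j$, and $w(B)=w+j$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) In type $\mathtt M$, let $*$ be the adjoint map of the form $(u,v)$ on $U_0\oplus U_1$. Then $\dagger$ is the adjoint map of $(\zeta u,v)$, which has sign $\sigma\rho$. The spaces $U_0$ and $U_1$ are perpendicular if $\sigma=1$, and totally isotropic if $\sigma=-1$. So the three indicators are $(\rho,\rho,\rho)$ or $(\rho,0,-\rho)$, respectively.

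In type $\mathtt Q$, the irreducible $A_0$-module has two extensions to $A$, with $\zeta$ acting as $\pm1$. Since $\zeta^\dagger=-\sigma\zeta$, the indicators are $(\rho,\rho,0)$ if $\sigma=1$, and $(0,\rho,\rho)$ if $\sigma=-1$. Comparison with the table proves (i).

(ii) The descriptions in Section~\ref{SS:simple} show that $eAe$ is simple of the same type as $A$, with distinguished element $\zeta e$. So $\sigma$ is unchanged. The form which defines $\rho$ is non-degenerate on the image of $e$, because $e=e^*$. So $\rho$ is unchanged.

(iii) By induction we may take $j=1$. Write $c=c_1$. If $A$ has type $\mathtt M$, then $B$ has type $\mathtt Q$, with $\zeta_B=\zeta c$ and $\zeta_B^*=\sigma\zeta_B$. The map $x_0+x_1\mapsto x_0+\sqrt{-1}\,x_1c$ is an isomorphism $(A,\dagger)\to(B_0,*)$. So the signs of $B$ are $(\sigma,\sigma\rho)$.

If $A$ has type $\mathtt Q$, then $\zeta$ and $c$ generate a $2\times2$ matrix algebra $R$, and $B=A_0\otimes R$. So $B$ has type $\mathtt M$, with $\zeta_B=\sqrt{-1}\,\zeta c$ and $\zeta_B^*=-\sigma\zeta_B$. The fixed space of $*$ in $R$ is spanned by $1$, $c$ and one of $\zeta$, $\zeta c$. As it has dimension $3$, the involution on $R$ comes from a symmetric form. So the signs of $B$ are $(-\sigma,\rho)$. In each case the table gives $w(B)=w+1$.
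\end{proof}

\section{Proof of Theorem \ref{T:spin}}

Give $V^{\otimes n}$ the symmetric form for which the basis tensors are orthonormal, and let $*$ be the adjoint map. The signed place transpositions are self-adjoint and the $\gamma^{(j)}$ are skew-adjoint. So $*$ restricts to an involution of $\cQ$. Raising matrix entries to the $p$-th power defines a semilinear automorphism $F$ of $\cQ$. Both $*$ and $F$ fix all the elements $\xi_\mu$, $H_i$ and $s_i$.

The dual of $L(\lambda)$ with respect to $*$, and its twist by $F$, are irreducible supermodules with the same weights as $L(\lambda)$. By Proposition~\ref{P:BK}, they have the same annihilator as $L(\lambda)$. So $*$ and $F$ pass to the simple superalgebra
\[
B=\cQ/\Ann L(\lambda).
\]
We compare the subalgebras $\xi_\lambda B\xi_\lambda$ and $\xi_\omega B\xi_\omega$, both of which are non-zero.

By Proposition~\ref{P:BK}(i) and Lemma~\ref{L:Wall}(ii), $\xi_\lambda B\xi_\lambda$ is simple, it has type $\mathtt M$ exactly when $h$ is even, and its irreducible supermodule has dimension $2^{\lceil h/2\rceil}$. So it has dimension $2^h$. By \eqref{E:H}, the $h$ elements $H_i\xi_\lambda/\sqrt{\lambda_i}$ with $p\nmid\lambda_i$ satisfy the relations of the simple superalgebra $\cC_h$. Hence they identify $\xi_\lambda B\xi_\lambda$ with $\cC_h$. As they are self-adjoint and $w(k)=0$, Lemma~\ref{L:Wall} gives
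\[
w(B)=w(\xi_\lambda B\xi_\lambda)=h.
\]

On the other hand $\xi_\omega B\xi_\omega=A\otimes\cC_n$, where $A=A^\lambda$. In \eqref{E:Sergeev} the self-adjoint elements $c_i-c_{i+1}$ and $s_i$ anticommute. Thus $t_i^*=-t_i$, and in particular $A$ is $*$-stable. Since $c_i^*=c_i$, Lemma~\ref{L:Wall} gives $w(B)=w(A)+n$. We conclude that
\[
w(A)=h-n=-m.
\]
The involution $*$ inverts the generators $\sqrt{-1}\,t_i$ of $\tS_n^-$, and $\dagger$ inverts the generators $t_i$ of $\tS_n^+$. So the indicators for $\tS_n^-$, $\tA_n$ and $\tS_n^+$ are those for $(A,*)$, $(A_0,*)$ and $(A,\dagger)$. As $\nu$ is an even function, Lemma~\ref{L:Wall}(i) shows that they are $\nu(m+1)$, $\nu(m)$ and $\nu(m-1)$. Moreover the dual of a module labelled by $\lambda$ is again labelled by $\lambda$. This proves the assertions about indicators and duals.

It remains to find the fields. The map $F$ fixes each $\sqrt{-2}\,t_i$, so it preserves $A$. It sends $\zeta_A$ and $\zeta_B$ to themselves, up to sign. So we may choose non-zero $F$-fixed scalar multiples $y_A$ of $\zeta_A$ and $y_B$ of $\zeta_B$. Their squares lie in $\F_p^\times$ and are well defined modulo squares. We write $\sim$ for equality modulo squares.

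By Lemma~\ref{L:Wall}, the $F$-fixed elements $\prod_{p\nmid\lambda_i}H_i\xi_\lambda$ and $y_Ac_1\cdots c_n$ are $\F_p^\times$-multiples of $y_B\xi_\lambda$ and $y_B\xi_\omega$, respectively. Squaring them, and using $|y_A|\equiv m\pmod2$, we get
\[
(-1)^{\binom h2}\prod_{p\nmid\lambda_i}\lambda_i\sim y_B^2\sim(-1)^{mn+\binom n2}y_A^2.
\]
As $n=m+h$, we have $\binom h2+mn+\binom n2\equiv\binom{m+1}2\pmod2$. So $y_A^2\sim\Delta$. In terms of the Legendre symbol, this says that $F(\zeta_A)=\big(\frac\Delta p\big)\zeta_A$.

Let $G$ be one of our three groups, and let $F_G$ be the $p$-th power semilinear map on the span of $G$ which fixes $G$ elementwise. The Frobenius twist of a spin module is its twist by $F_G$. Now $F(t_i)=\big(\frac{-2}p\big)t_i$ and $F(\sqrt{-1}\,t_i)=\big(\frac2p\big)\sqrt{-1}\,t_i$. So $F_G$ agrees with $F$ on even elements, and for $G=\tS_n^\pm$ it agrees with $\big(\frac{\mp2}p\big)F$ on odd elements. In particular the Frobenius twist permutes the modules labelled by $\lambda$.

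If there is only one such module, its field of definition is therefore $\F_p$. If there are two, they are distinguished by the scalar $\pm1$ by which $\zeta_A$ acts. Their field is then $\F_p$ if $F_G$ fixes $\zeta_A$, and $\F_{p^2}$ otherwise. For $G=\tA_n$ and $m$ even we have $F_G(\zeta_A)=\big(\frac\Delta p\big)\zeta_A$. For $G=\tS_n^\pm$ and $m$ odd we have $F_G(\zeta_A)=\big(\frac{\mp2\Delta}p\big)\zeta_A$. These give the remaining entries of the table.\qed

\section{Irreducible modules of alternating groups in characteristic 2}\label{S:two}

Finally let $p=2$. D.~Benson \cite{Benson} determined when $D^\lambda\res$ is reducible. Murray \cite[Theorem~1.2]{Murray} proved that its summands are then self-dual precisely when $\lambda_2+\lambda_4+\cdots$ is even. For completeness we record their field of definition, which depends only on the block; compare~\cite{DH}.

\begin{Proposition}
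Suppose that $p=2$ and that $D^\lambda\res$ is reducible. Let $q$ be the number of nodes $(i,j)\in[\lambda]$ with $i+j$ odd. Then both summands have field of definition $\F_2$ if $4\mid q$, and $\F_4$ otherwise.
\end{Proposition}

\begin{proof}
Let $\varphi^\pm$ be the Brauer characters of the summands. On elements of odd order, $\varphi^+$ is an integral combination of the ordinary irreducible characters in its block. Subtract the conjugate of this expression by a transposition. Then $\varphi^+-\varphi^-$ is an integral combination of differences $\chi_\alpha^+-\chi_\alpha^-$, where $\alpha$ is a self-conjugate partition in the $2$-block of $\lambda$, and $\chi_\alpha^\pm$ are the corresponding characters of $\cA_n$.

Let $\alpha$ have diagonal hook lengths $2b_i+1$. Then $\chi_\alpha^+-\chi_\alpha^-$ is supported on the elements with these cycle lengths, where its values are $\pm\sqrt{\Delta_\alpha}$, with $\Delta_\alpha=\prod(-1)^{b_i}(2b_i+1)$ \cite[Section~2.5]{JK}. These supports are disjoint. So some value of $\varphi^+-\varphi^-$ is a non-zero integer multiple of one $\sqrt{\Delta_\alpha}$.

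The Frobenius twist permutes $\varphi^+$ and $\varphi^-$, and acts on their values by squaring roots of unity of odd order. So it fixes them if and only if $\Delta_\alpha\equiv1\pmod8$. The factor $(-1)^b(2b+1)$ is congruent to $1$ or $5$ modulo $8$, according as $\lceil b/2\rceil$ is even or odd. Moreover $[\alpha]$ has $2\sum\lceil b_i/2\rceil$ nodes $(i,j)$ with $i+j$ odd. This number equals $q$, because $\alpha$ and $\lambda$ lie in the same block. The result follows.
\end{proof}

In characteristic $2$ one may also ask whether a self-dual irreducible module has a non-degenerate invariant \emph{quadratic} form. Our methods do not decide this, and we leave it open.

\end{document}
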